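\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\hspace*{\fill} $\Box$ \medskip}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\0}{\mathbf 0}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Elementary proofs of the limiting shapes for deterministic centrally seeded growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the rotor router, double router and abelian sandpile models on $\Z^d$, with $n$ particles at the origin and background height $h$. Fey-den Boer and Redig showed that the limiting shape is a ball for the rotor router model with any $h\le-1$, a ball for the other two models as $h\to-\infty$, and a cube for the sandpile model with $h=2d-2$. We give short proofs of these results for all $d\ge1$.

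The results on the ball follow together from one summation by parts against an explicit function. We need Taylor's formula and the mean value property of harmonic functions on $\R^d$, but no random walk, lattice Green function or earlier shape theorem. The cube is found by taking a maximal box of toppled sites.
\end{abstract}

\section{Introduction}

In a centrally seeded growth model, particles leave the origin of $\Z^d$ and move from neighbor to neighbor until they find room to settle. If they perform random walks, the model is internal diffusion limited aggregation (IDLA), and the occupied set approaches a Euclidean ball \cite{lbg}. In the deterministic versions, each site serves its neighbors in cyclic order. It releases particles one at a time (rotor router model), two at a time (double router model) or $2d$ at a time (sandpile model).

Fey-den Boer and Redig \cite{fr} studied these three models on a background of height $h$. Their main results are the three limiting shape theorems in the abstract (Theorems 4.1, 4.3 and 4.7 of \cite{fr}). To obtain the ball, they start from the theorem of Levine and Peres \cite{lp08} for the rotor router model with $h=-1$. They extend it to other $h$ by coloring particles and undoing topplings, and to the other models by comparison. To obtain the cube, they use induction on $n$ and a decomposition into waves.

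The most direct route to the ball that we know in the literature is a later one of Levine and Peres \cite{lp09}. They compare the number of departures from a site with a function built from the lattice Green function. This requires the asymptotic expansion of that Green function. For the rotor router model they also use gradient estimates for the Green function of a ball and hitting estimates for random walk. Their method gives outer bounds on the radius as well, improved in \cite{lp17}. Such bounds are not part of the ball theorems of \cite{fr}, and we do not prove them.

Our proof replaces the lattice potential theory by a formula. If a site $\x\ne\0$ never topples, we give a particle at $\y\ne\x$ the weight
$$
\frac{(|\x|^2+|\x|-|\y|^2)_+}{|\y-\x|^d},
$$
and compare the total weight before and after stabilization. This shows that $\x$ is far from the origin. A count of the particles then determines the shape.

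Several of the ideas are borrowed. Without the term $+|\x|$, the weight is a multiple of the Poisson kernel of a ball. Kuran \cite{kuran} used this kernel to show that the mean value property characterizes balls. Jerison, Levine and Sheffield \cite{jls} used a lattice version of it, together with an approximate mean value property, to detect early and late points of IDLA, and the outer bound of \cite{lp17} builds on their work. Their kernel is constructed from the lattice potential kernel. An argument at an unvisited site, again with lattice Green functions, also appears in \cite{bnps}. Bounding the effect of the rotors by the total variation of a weight is the method of Holroyd and Propp \cite{hp}. The step that we have not seen elsewhere is the addition of $+|\x|$. It makes the continuum kernel subharmonic on the lattice outside a bounded neighborhood of $\x$, so that no lattice kernel has to be constructed or estimated.

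Section \ref{defs} fixes the notation. In Section \ref{inner} we show that all sites in a large ball topple, and in Section \ref{shapes} we prove the limiting shape theorems.

\section{Model definitions and results}
\label{defs}

The models are those of \cite{fr}. Fix $c\in\{1,2,2d\}$ and an integer $h<c-1$. The initial heights are $H_0(\0)=n$ and $H_0(\x)=h$ for $\x\ne\0$. The $2d$ lattice directions are ordered cyclically, and each site carries an arrow with an arbitrary initial direction. A site of height at least $c$ is unstable and may topple: $c$ times in succession, it advances its arrow and sends one particle along it. The values $c=1$, $2$ and $2d$ give the rotor router (RR), double router (DR) and sandpile (SP) model.

As in \cite{fr}, we take the standard facts that make the models well defined as given: all sites are stable after finitely many topplings, and the outcome is independent of the order of the topplings \cite{dhar,df}. Let $H_n(\x)\le c-1$ be the final height of $\x$, and $T_n(\x)$ the number of its topplings. The toppling cluster and the particle cluster are
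$$
\T_n=\{\x:T_n(\x)>0\},\qquad \V_n=\T_n\cup\{\x:H_n(\x)>h\}.
$$
We always assume $n\ge c$, since otherwise nothing topples. Then $\0\in\T_n$ and
\begin{equation}
\T_n\subseteq\V_n\subseteq\T_n\cup\partial\T_n,
\label{boundary}
\end{equation}
where $\partial\A$ is the set of sites outside $\A$ with a neighbor in $\A$. In the SP model the second inclusion is an equality.

We write $\x^\square$ for the unit cube centered at $\x$, and $\A^\square=\bigcup_{\x\in\A}\x^\square$. Further, $|\x|$ is the Euclidean norm, $|\A|$ is the number of sites in $\A$, $\lambda$ is Lebesgue measure, $\omega_d$ is the volume of the ball of radius 1, and $B$ is the ball of volume 1 centered at the origin. We put $t_+=\max(t,0)$. The lattice Laplacian is $\Delta f(\y)=\sum_{\y'\sim\y}(f(\y')-f(\y))$, where the sum runs over the neighbors of $\y$. The letter $C$ denotes positive constants that may change from line to line. These constants, and those in $O(\cdot)$, depend only on $d$ and $h$.

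There are two results. Theorem \ref{cube} says that $\T_n$ is a cube in the SP model with $h=2d-2$. Theorem \ref{sphere} bounds, for all three models and every $h\le-1$, the volume of the symmetric difference between the rescaled clusters and $B$. It contains both ball theorems of \cite{fr}.

\section{Locating the sites that do not topple}
\label{inner}

In this section the model is any of the three, and $h\le-1$. We put
$$
K=|h|+c-1,
$$
which is the largest number of particles that a site can gain.

\begin{proposition}
Define $R$ by $n=K\omega_dR^d$. If $n$ is large, then every site $\x$ with $|\x|<R-C\log R$ topples.
\label{ball}
\end{proposition}

We first describe the idea. A site spreads its particles almost evenly over its neighbors, so for a subharmonic weight the total weight of the particles can hardly decrease. Our weight may fail to be subharmonic near its pole. We therefore put the pole at a site that never topples, since few particles move near such a site. The initial total weight is $n$ times the weight of the origin. The final one is at most $K$ times the sum of the weights of all sites, and the mean value property evaluates this sum.

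The first lemma contains all that we use about the dynamics. Let $u=\frac c{2d}T_n$.

\begin{lemma}
For neighbors $\y$ and $\y'$,
\begin{equation}
u(\y')\le 2d\,u(\y)+K+1.
\label{growth}
\end{equation}
For every $\phi:\Z^d\to[0,\infty)$ with finite support,
\begin{equation}
n\phi(\0)\le K\sum_\y\phi(\y)-\sum_\y u(\y)\Delta\phi(\y)+\sum_\y\sum_{\y'\sim\y}|\phi(\y')-\phi(\y)|.
\label{weight}
\end{equation}
\label{balance}
\end{lemma}

\noindent{\it Proof.}
Let $N(\y,\y')$ be the number of particles sent from $\y$ to $\y'$. The site $\y$ sends out $2d\,u(\y)$ particles in cyclic order, so $|N(\y,\y')-u(\y)|\le1$. Counting arrivals and departures gives
$$
\sum_{\y'\sim\y}\big(N(\y',\y)-N(\y,\y')\big)=H_n(\y)-H_0(\y)\le K-n\mathbf 1_{\{\y=\0\}}.
$$
In particular $u(\y')-1\le N(\y',\y)\le 2d\,u(\y)+K$, which is (\ref{growth}). Multiplying the displayed inequality by $\phi(\y)$ and summing over $\y$, we get
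$$
\sum_\y\sum_{\y'\sim\y}N(\y,\y')\big(\phi(\y')-\phi(\y)\big)\le K\sum_\y\phi(\y)-n\phi(\0).
$$
Replacing $N(\y,\y')$ by $u(\y)$ changes each term on the left by at most $|\phi(\y')-\phi(\y)|$. This gives (\ref{weight}).
\qed

The second lemma is calculus. Fix a site $\x\ne\0$ and let $\rho=|\x|\ge1$. For $\y\in\R^d\setminus\{\x\}$ put
$$
P(\y)=\frac{\rho^2-|\y|^2}{|\y-\x|^d},\qquad Q(\y)=\frac{\rho}{|\y-\x|^d}.
$$
Define $\phi=(P+Q)_+$ on $\Z^d\setminus\{\x\}$, and $\phi(\x)=0$. Then $\phi$ has finite support, and $\phi(\0)\ge P(\0)=\rho^{2-d}$.

\begin{lemma}
There are constants $C$ and $L$, depending only on $d$, such that
\begin{enumerate}
\item $\phi\le C\rho$ everywhere, and $\Delta\phi(\y)\ge0$ whenever $|\y-\x|\ge L$;
\item $\sum_\y\sum_{\y'\sim\y}|\phi(\y')-\phi(\y)|\le C\rho\log(2\rho)$;
\item $\sum_\y\phi(\y)\le\omega_d\rho^2+C\rho\log(2\rho)$.
\end{enumerate}
\label{kernel}
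\end{lemma}

\noindent{\it Proof.}
In terms of $\z=\y-\x$,
$$
P=-2(\x\cdot\z)|\z|^{-d}-|\z|^{2-d},\qquad Q=\rho|\z|^{-d}.
$$
For every $d\ge1$, both terms of $P$ are harmonic on $\{\z\ne\0\}$, and the continuum Laplacian of $Q$ is $2d\rho|\z|^{-d-2}$. Each of the three terms is homogeneous in $\z$. Hence, for any partial derivative $D^j$ of order $0\le j\le4$,
\begin{equation}
|D^jP|+|D^jQ|\le C\rho|\z|^{1-d-j}\qquad\mbox{if }\ \tfrac12\le|\z|\le(d+3)\rho.
\label{derivatives}
\end{equation}
Let $S=\{\y\in\Z^d:\phi(\y)>0\}$. On $S$ we have $|\y|^2<\rho^2+\rho$, and so $1\le|\z|\le3\rho$. Therefore
\begin{equation}
\sum_{\y\in S}Q(\y)\le C\rho\log(2\rho).
\label{sumQ}
\end{equation}
For $\y\in S$, the cube $\y^\square$ stays at distance at least $|\z|/2$ from $\x$, and so does each lattice edge at $\y$ that does not end in $\x$. Thus (\ref{derivatives}) holds on these sets with its right side evaluated at $\y$, after enlarging $C$. In particular, the gradients of $P$ and $Q$ are bounded there by $CQ(\y)$.

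{\it Part 1.}
The bound on $\phi$ is the case $j=0$ of (\ref{derivatives}). If $\y\notin S$, then $\Delta\phi(\y)\ge0$ because $\phi(\y)=0$ and $\phi\ge0$. If $\y\in S$ and $|\z|\ge2$, we apply Taylor's formula with fourth order remainder along the $2d$ edges at $\y$. The terms of odd order cancel, so
$$
\Delta\phi(\y)\ge\Delta(P+Q)(\y)\ge 2d\rho|\z|^{-d-2}-C\rho|\z|^{-d-3}.
$$
This is nonnegative once $|\z|\ge L:=\max(2,C)$.

{\it Part 2.}
Only edges with an endpoint $\y\in S$ contribute. If such an edge does not end in $\x$, it contributes at most $CQ(\y)$ by the gradient bound. If it does, it contributes at most $C\rho=CQ(\y)$ by part 1. Now use (\ref{sumQ}).

{\it Part 3.}
For $\y\in S$, the gradient bound gives $\phi(\y)\le\int_{\y^\square}P_+\,d\lambda+CQ(\y)$. We sum over $S$ and use (\ref{sumQ}). The function $P$ is positive exactly on the ball $\{|\y|<\rho\}$, where it is harmonic. By monotone convergence and the mean value property,
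$$
\int_{\R^d}P_+\,d\lambda=\lim_{s\uparrow\rho}\omega_ds^dP(\0)=\omega_d\rho^2,
$$
and part 3 follows.
\qed

\noindent{\it Proof of Proposition \ref{ball}.}
Let $\x$ be a site with $u(\x)=0$ and $\rho=|\x|<R$. Since the origin topples, $\x\ne\0$, and we can take $\phi$ as above. Applying (\ref{growth}) at most $dL$ times, we find $u\le C$ on the boundedly many sites within distance $L$ of $\x$. At these sites $\Delta\phi\ge-2d\phi\ge-C\rho$, and at all other sites $u\Delta\phi\ge0$. Hence $\sum u\Delta\phi\ge-C\rho$. Now (\ref{weight}) and Lemma \ref{kernel} give
$$
n\rho^{2-d}\le K\omega_d\rho^2+C\rho\log(2\rho).
$$
Since $n=K\omega_dR^d$, we conclude that
$$
R^{d-1}(R-\rho)\le R^d-\rho^d\le C\rho^{d-1}\log(2\rho)\le CR^{d-1}\log(2R).
$$
For large $n$ this gives $\rho\ge R-C\log R$.
\qed

\section{Limiting shape results}
\label{shapes}

\subsection{The sandpile model with $h=2d-2$}

The following is Theorem 4.1 of \cite{fr}. Its proof does not use Section \ref{inner}.

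\begin{theorem}
Let $\mathfrak C(r)=\{\x\in\Z^d:\max_i|x_i|\le r\}$. In the SP model with $h=2d-2$, for every $n\ge2d$ there is an integer $r_n$ such that
$$
\T_n=\mathfrak C(r_n),\qquad \V_n=\mathfrak C(r_n)\cup\partial\mathfrak C(r_n),\qquad \tfrac12n^{1/d}-\tfrac32\le r_n\le n.
$$
\label{cube}
\end{theorem}

We keep the observation of \cite{fr} that topplings spread along a whole face of a box. Applied to a maximal box, it makes the induction on $n$ and the waves unnecessary. For the upper bound we use the least action argument of Fey, Levine and Peres \cite{flp} with a function of one coordinate. A quadratic function like ours is used in this way in \cite{kalinin}.

\medskip
\noindent{\it Proof.}
Fix a coordinate $i$, and let $w(\x)=m(m+1)/2$ with $m=(n-|x_i|)_+$. Then $\Delta w\le1$ everywhere and $\Delta w(\0)=-2n$, so $H_0+\Delta w\le2d-1$. Suppose that at some moment the toppling numbers $T$ satisfy $T\le w$, with equality at $\x$. The height of $\x$ is then $(H_0+\Delta T)(\x)\le(H_0+\Delta w)(\x)\le2d-1$, so $\x$ cannot topple next. Thus $T\le w$ at all times. As $i$ was arbitrary, $\T_n\subseteq\mathfrak C(n)$.

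Let $\A$ be a maximal box (a product of integer intervals) with $\0\in\A\subseteq\T_n$, and suppose $\A\ne\T_n$. The first site outside $\A$ to topple has received a particle from $\A$. It therefore lies in a layer $F=(\A+\e)\setminus\A$, where $\e$ is a unit lattice vector. Every site of $F$ receives a particle from $\A$. If it also has a toppled neighbor in $F$, it receives a second particle and must topple. Since $F$ is connected, all of $F$ topples. Then $\A\cup F$ is a larger box in $\T_n$, a contradiction. So $\T_n$ is a box. It is invariant under the lattice symmetries fixing $\0$, so it is a cube $\mathfrak C(r_n)$, with $r_n\le n$. The formula for $\V_n$ is the equality in (\ref{boundary}).

Finally, $H_n-h$ has sum $n-h$, is at most 1, and vanishes outside $\V_n$. Hence $n\le|\V_n|+2d-2$. This is at most $(2r_n+3)^d$, because $\V_n\subseteq\mathfrak C(r_n+1)$ and, for $d\ge2$, $\V_n$ misses the $2^d\ge2d-2$ corners of that cube.
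\qed

\subsection{The three models with $h\le-1$}

\begin{theorem}
Let $h\le-1$, and let $\X_n$ be either $\V_n$ or $\T_n$. In each of the three models, and for any initial arrows,
\begin{equation}
\lambda\Big(\big(\tfrac n{|h|}\big)^{-1/d}\X_n^\square\bigtriangleup B\Big)\le(2d+2)\,\frac{c-1}{|h|+c-1}+O(n^{-1/d}\log n)
\label{main}
\end{equation}
as $n\to\infty$. In particular, in the RR model, for every $h\le-1$,
$$
\lim_{n\to\infty}\lambda\Big(\big(\tfrac n{|h|}\big)^{-1/d}\V_n^\square\bigtriangleup B\Big)=0,
$$
and in the DR and SP models,
$$
\lim_{h\to-\infty}\limsup_{n\to\infty}\lambda\Big(\big(\tfrac n{|h|}\big)^{-1/d}\V_n^\square\bigtriangleup B\Big)=0.
$$
\label{sphere}
\end{theorem}

The two limits are Theorems 4.3 and 4.7 of \cite{fr}. They hold because the ball of Proposition \ref{ball} already uses up nearly all the particles.

\medskip
\noindent{\it Proof.}
Let $\A=\{\x\in\Z^d:|\x|<R-C\log R\}\subseteq\T_n$ be the set given by Proposition \ref{ball}. Then $|\A|=n/K+O(R^{d-1}\log R)$ and $|\partial\A|=O(R^{d-1})$. The ball $B'=(n/|h|)^{1/d}B$ has radius at least $R$, so it contains $\A^\square$ when $n$ is large. Put
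$$
M=\lambda(B'\setminus\A^\square)=\frac n{|h|}-|\A|=\frac n{|h|}\cdot\frac{c-1}K+O(R^{d-1}\log R).
$$

A site that has toppled keeps a nonnegative height, and the other sites lose no particles. So $H_n-h$ is nonnegative everywhere and at least $|h|$ on $\T_n$. Its sum is $n+|h|$. Hence $|\T_n|\le n/|h|+1$, that is, $|\T_n\setminus\A|\le M+1$.

By (\ref{boundary}), each site of $\V_n\setminus\A$ lies in $\partial\A$, or is equal or adjacent to a site of $\T_n\setminus\A$. Since $\A\subseteq\X_n\subseteq\V_n$, we obtain
$$
\lambda(\X_n^\square\bigtriangleup B')\le M+|\V_n\setminus\A|\le M+|\partial\A|+(2d+1)(M+1).
$$
Dividing by $n/|h|$ gives (\ref{main}). The first term on the right of (\ref{main}) vanishes if $c=1$, and tends to 0 as $h\to-\infty$ for every $c$.
\qed

\begin{remark}
In the RR model $K=|h|$, so by Proposition \ref{ball} both clusters contain a lattice ball of asymptotically full volume. For $h=-1$ this recovers the inner bound of \cite[Theorem 1.1]{lp09}, including its logarithmic error. Since $\omega_d\le2^d$, for large $n$ the ball also contains the diamond $\{\x:\sum_i|x_i|\le\frac12(\frac n{2d-1-h})^{1/d}-\frac32\}$ of \cite[Corollary 4.9]{fr}. Apart from this, we have not reproved the supplementary results in Section 4.4 of \cite{fr}, on diamond and cube bounds and on simple connectedness.
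\end{remark}

\begin{thebibliography}{99}

\bibitem{bnps}
A. Bou-Rabee, T.-M. Nguyen, Y. Peres and A. Singh (2026)
Limit shapes for centrally excited walks,
preprint, arXiv:2610.10162.

\bibitem{dhar}
D. Dhar (1990)
Self-organized critical state of sandpile automaton models,
{\em Phys. Rev. Lett.} {\bf 64}, 1613--1616.

\bibitem{df}
P. Diaconis and W. Fulton (1991)
A growth model, a game, an algebra, Lagrange inversion, and characteristic classes,
{\em Rend. Sem. Mat. Univ. Pol. Torino} {\bf 49}, 95--119.

\bibitem{flp}
A. Fey, L. Levine and Y. Peres (2010)
Growth rates and explosions in sandpiles,
{\em J. Stat. Phys.} {\bf 138}, 143--159.

\bibitem{fr}
A. Fey-den Boer and F. Redig (2008)
Limiting shapes for deterministic centrally seeded growth models,
{\em J. Stat. Phys.} {\bf 130}, 579--597.

\bibitem{hp}
A.E. Holroyd and J. Propp (2010)
Rotor walks and Markov chains,
{\em Contemp. Math.} {\bf 520}, 105--126.

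\bibitem{jls}
D. Jerison, L. Levine and S. Sheffield (2012)
Logarithmic fluctuations for internal DLA,
{\em J. Amer. Math. Soc.} {\bf 25}, 271--301.

\bibitem{kalinin}
N. Kalinin (2026)
Straight boundary segments in the limiting shapes of Abelian sandpiles,
preprint, arXiv:2611.38060.

\bibitem{kuran}
\"U. Kuran (1972)
On the mean-value property of harmonic functions,
{\em Bull. London Math. Soc.} {\bf 4}, 311--312.

\bibitem{lbg}
G.F. Lawler, M. Bramson and D. Griffeath (1992)
Internal diffusion limited aggregation,
{\em Ann. Probab.} {\bf 20}, 2117--2140.

\bibitem{lp08}
L. Levine and Y. Peres (2008)
Spherical asymptotics for the rotor-router model in $\Z^d$,
{\em Indiana Univ. Math. J.} {\bf 57}, 431--450.

\bibitem{lp09}
L. Levine and Y. Peres (2009)
Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile,
{\em Potential Anal.} {\bf 30}, 1--27.

\bibitem{lp17}
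L. Levine and Y. Peres (2017)
Laplacian growth, sandpiles, and scaling limits,
{\em Bull. Amer. Math. Soc.} {\bf 54}, 355--382.

\end{thebibliography}
\end{document}
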